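\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfA}{\mathbf A}
\newcommand{\la}{\lambda}

\begin{document}

\title[Preperiodic points without equidistribution]{Simultaneously
preperiodic points in families of rational maps, without
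equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let two families of rational maps, each with a marked point, be
parameterized by a curve over a number field. Ghioca, Hsia and Tucker
proved, under certain conditions on the families, that if the
canonical heights of both marked points tend to zero along an infinite
sequence of parameters, then the two points are preperiodic at exactly
the same parameters. We give a short proof which uses only basic
properties of heights, the box principle and a Vandermonde
determinant. It needs no equidistribution theorem, potential theory or
arithmetic intersection theory, and it applies to arbitrary
one-parameter families of rational maps.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In \cite{GHT}, Ghioca, Hsia and Tucker consider two one-parameter
families of rational maps, each with a marked point, and ask what
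happens when both points are preperiodic for infinitely many values of
the parameter. The question goes back to the work of Masser and
Zannier \cite{MZ} on simultaneous torsion in families of elliptic
curves (see \cite{Zannier} for the background). Baker and DeMarco
\cite{BD} settled it for the family $x^d+\la$ with constant marked
points, and further families of polynomials were treated in
\cite{GHT13}. The answer given in \cite{GHT}, for a class of families
with a superattracting fixed point at infinity, is that the two points
are then preperiodic at exactly the same parameters. The purpose of
this paper is to give an elementary proof. Here is a typical case.

\begin{thm}[{\cite[Theorem 1.1]{GHT}}]
\label{special}
Let $X$ be a smooth projective curve over $\Qbar$, let
$\eta\in X(\Qbar)$, and put $Y=X\setminus\{\eta\}$. For $i=1,2$, let
$\Phi_i$ be a nonconstant regular function on $Y$, let
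$P_i,Q_i\in\Qbar[x]$ satisfy $\deg P_i\ge\deg Q_i+2$, and let
$a_i\in\Qbar$ satisfy $Q_i(a_i)\ne0$. Denote by $S_i$ the set of
$\la\in Y(\C)$ for which $a_i$ is preperiodic under
$P_i(x)/Q_i(x)+\Phi_i(\la)$. If $S_1\cap S_2$ is infinite, then
$S_1=S_2$.
\end{thm}

The main theorem of \cite{GHT}, recalled below as Theorem~\ref{main},
allows more general families and marked points, and asks only for
parameters of small height. We prove it in full. In fact the argument
never uses the fixed point at infinity (see Theorem~\ref{general}), so
it also covers Latt\`es maps. For example, it gives the following
strengthening of the theorem of \cite{MZ}, which DeMarco, Wang and Ye
\cite{DWY} obtained using equidistribution.

\begin{cor}
\label{legendre}
Let $\bff_\la(x)=(x^2-\la)^2/\bigl(4x(x-1)(x-\la)\bigr)$. For some
$\epsilon>0$, only finitely many $\la\in\Qbar\setminus\{0,1\}$ satisfy
$\hhat_{\bff_\la}(2)+\hhat_{\bff_\la}(3)<\epsilon$.
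\end{cor}

Here is the idea of the proof. Write $h_1(\la)$ and $h_2(\la)$ for the
canonical heights of the two marked points, and suppose that both tend
to zero along a sequence $(\la_k)$. We measure a rational function $u$
on the parameter curve by
\[
\ell(u)=\limsup_{k\to\infty}h(u(\la_k)).
\]
Then $\ell$ is bounded on the orbits of both marked points. Now fix a
parameter $z$. Using the second orbit and the box principle, we show
that every nonzero function $u$ vanishing at $z$, over a fixed number
field, satisfies
\[
\ord_z(u)\,h_2(z)\le C\,\ell(u).
\]
If $h_1(z)=0$, then infinitely many members of the first orbit take
the same value at $z$. The Vandermonde determinant of $n$ of them
vanishes at $z$ to order at least $\binom n2$. Written in a basis
adapted to the dynamics, it gives a function $u$ with
$\ell(u)=O(n^{3/2})$. As $n$ can be arbitrarily large, $h_2(z)=0$.

The paper is organized as follows. Section~\ref{statements} contains
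the main statements and a comparison with earlier work, and
Section~\ref{notation} collects the facts about heights that we use.
The three steps just described occupy Sections~\ref{iterates},
\ref{vanishing} and~\ref{determinant}. They are combined in
Section~\ref{conclusion}.

\section{Statement of the main results}
\label{statements}

Throughout, $K$ is a number field, $X$ is a smooth, projective,
geometrically irreducible curve over $K$, and $F=K(X)$. The following
is \cite[Theorem 2.2]{GHT}. (Our references to \cite{GHT} use the
numbering of the arXiv version of October 2012.)

\begin{thm}[Ghioca--Hsia--Tucker]
\label{main}
Let $\eta\in X(K)$, let $Y=X\setminus\{\eta\}$, and let
$\bfA\subset F$ be the ring of functions regular on $Y$. For $i=1,2$,
let $\bff_i=P_i/Q_i$ with $P_i,Q_i\in\bfA[x]$, and let
$\bfc_i=\bfa_i/\bfb_i$ with $\bfa_i,\bfb_i\in\bfA$ and
$(\bfa_i,\bfb_i)=\bfA$. Assume that for $i=1,2$:
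\begin{enumerate}
\item the leading coefficients of $P_i$ and $Q_i$, and the resultant
$\Res(P_i,Q_i)$, lie in $K^*$;
\item $\infty$ is a superattracting fixed point of $\bff_i$, that is,
$\deg_xP_i\ge\deg_xQ_i+2$;
\item the sequence $-\ord_\eta\bff_i^n(\bfc_i)$ is unbounded.
\end{enumerate}
Suppose that a sequence of distinct points $\la_k\in Y(\Kbar)$
satisfies
\begin{equation}
\label{small}
\lim_{k\to\infty}\hhat_{\bff_{1,\la_k}}(\bfc_1(\la_k))
=\lim_{k\to\infty}\hhat_{\bff_{2,\la_k}}(\bfc_2(\la_k))=0.
\end{equation}
Then $\hhat_{\bff_{1,\la}}(\bfc_1(\la))$ and
$\hhat_{\bff_{2,\la}}(\bfc_2(\la))$ vanish at the same points
$\la\in Y(\Kbar)$.
\end{thm}

It is no harder to prove a more general statement. We regard
$\bfc\in\bP^1(F)$ as a morphism $X\to\bP^1$ and write $\deg\bfc$ for
the degree of this morphism, constants having degree $0$. (In
\cite{GHT}, $\deg$ stands for $-\ord_\eta$ instead.) A map
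$\bff\in F(x)$ of degree $d$ has \emph{good reduction} at
$\la\in X(\Kbar)$ if $\bff=P/Q$, where $P,Q\in F[x]$ have degree at
most $d$, their coefficients are regular at $\la$, and the
specialization $\bff_\la=P_\la/Q_\la$ again has degree $d$.

\begin{thm}
\label{general}
Let $\bff_1,\bff_2\in F(x)$ have degrees $d_1,d_2\ge2$ and good
reduction at all points of a nonempty open set $Y\subset X$. Let
$\bfc_1,\bfc_2\in\bP^1(F)$, and assume that the sequence
$\deg\bff_1^n(\bfc_1)$ is unbounded. If \eqref{small} holds for a
sequence of distinct points $\la_k\in Y(\Kbar)$, then for every
$z\in Y(\Kbar)$,
\[
\hhat_{\bff_{1,z}}(\bfc_1(z))=0\quad\Longrightarrow\quad
\hhat_{\bff_{2,z}}(\bfc_2(z))=0.
\]
\end{thm}

\begin{remarks}
(1) The removal of conditions (1) and (2) was anticipated in
\cite[Remarks 2.3]{GHT}. We claim novelty for the proof of
Theorem~\ref{general}, not for its statement.

(2) The method of \cite{GHT} also shows that the two height functions
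are proportional, and it yields a specialization formula and a result
on $\bP^2$ (Theorems 5.4 and 1.4 there). These assertions are not part
of Theorem~\ref{main}. We neither use nor reprove them.
\end{remarks}

Let us compare our argument with the earlier ones. The proof in
\cite{GHT} attaches to each marked point a sequence of metrics on a
line bundle and shows, by estimates near $\eta$ and away from it, that
they converge uniformly at every place. It then applies Yuan's
equidistribution theorem \cite{Yuan} on Berkovich spaces and the
Calabi theorem of Yuan and Zhang (see \cite{YZ1}). Equidistribution is
also the basis of the later work of Mavraki and Ye \cite{MY} and of
Favre and Gauthier \cite{FG}. The equidistribution theorems of Yuan
and Zhang \cite{YZ2} and Gauthier \cite{Gauthier} on quasi-projective
varieties apply to general families (see \cite{MS} for their use in
this setting). They make the estimates near $\eta$ unnecessary, but
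rest on more arithmetic intersection theory. Very recently, Ji and Xie
\cite{JX} announced the much stronger conclusion that the marked
points are dynamically related, for non-exceptional families of equal
degree; equidistribution is again one of the ingredients. All proofs
of Theorem~\ref{main} known to us compare measures or metrics place by
place. The proof below constructs neither.

Its ingredients do have precedents. Section~\ref{iterates} is the
specialization argument of Call and Silverman \cite{CS}.
Proposition~\ref{bezout} may be viewed as a crude form of Zhang's
inequality on successive minima \cite{Zhang}, and
Corollary~\ref{upper} is an elementary substitute for the dynamical
Mahler formula \cite{PiST} combined with equidistribution; compare
\cite[Theorems 1 and 4]{PeST}. Siegel's lemma is used to compare
heights on a curve by Habegger \cite{Habegger}. The device of
rewriting a Vandermonde determinant in a basis built from iterates
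comes from Baker and Rumely \cite{BR}, Baker \cite{Baker} and
Benedetto \cite{Benedetto}, who use it for points in the dynamical
plane of a single map. Playing the vanishing of a determinant against
its arithmetic size is the determinant method, as in \cite{BP}. What
we add is to form this determinant from the orbit of a marked point,
as a function of the parameter, and to compare it with the bound
supplied by the other orbit.

\section{Notation and preliminaries}
\label{notation}

Let $h$ be the absolute logarithmic Weil height on $\bP^m(\Qbar)$. We
write $h(\alpha)=h([\alpha:1])$ for $\alpha\in\Qbar$, and
$h(\infty)=0$. Fix a Weil height $h_X\ge1$ on $X(\Kbar)$ attached to a
divisor of degree $1$ on $X_{\Kbar}$. We use the following textbook
facts; see \cite[Chapters 1 and 2]{BG} and
\cite[Chapters 2 and 3]{Silverman}.

\begin{enumerate}
\item[(F1)] Let $G_0,\dots,G_m\in\Z[T_1,\dots,T_s]$ have degree at
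most $D_j$ in $T_j$, and length (the sum of the absolute values of the
coefficients) at most $\Lambda$. If they do not all vanish at
$\alpha\in\Qbar^s$, then by the triangle inequality
\[
h([G_0(\alpha):\dots:G_m(\alpha)])\le\log\Lambda+\sum_jD_jh(\alpha_j).
\]

\item[(F2)] A root of a nonzero polynomial with integer coefficients
of absolute value at most $B$ has height at most $\log(2B)$.

\item[(F3)] If $\varphi:X\to\bP^m$ is a morphism and
$e=\deg\varphi^*\cO(1)$, then
\[
(e-1)h_X-O(1)\le h\circ\varphi\le(e+1)h_X+O(1),
\]
because a divisor of degree $1$ is ample and so its height is bounded
below. Only finitely many points of $X(\Kbar)$ have bounded $h_X$ and
bounded degree over $K$ (Northcott).

\item[(F4)] If $g\in\Qbar(x)$ has degree $d\ge2$, the canonical height
$\hhat_g(\alpha)=\lim d^{-n}h(g^n(\alpha))$ is nonnegative, satisfies
$\hhat_g\circ g=d\,\hhat_g$, and vanishes exactly at the preperiodic
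points. Moreover
\[
|\hhat_g-h|\le\gamma_d\,(1+h(g))\quad\text{on }\bP^1(\Qbar),
\]
where $h(g)$ is the height of the coefficient vector of $g$ in
$\bP^{2d+1}$ and $\gamma_d$ depends only on $d$.

\item[(F5)] If $\bff\in F(x)$ has good reduction at $\la$, then so do
its iterates, and $\bff^n(\bfc)(\la)=\bff_\la^n(\bfc(\la))$ for all
$\bfc\in\bP^1(F)$ and $n\ge0$.
\end{enumerate}

We recall why the bound in (F4) is linear in $h(g)$. Write $g=[P:Q]$
with forms $P,Q$ of degree $d$ in $T_0,T_1$. The triangle inequality
gives $h(g(\alpha))\le dh(\alpha)+h(g)+O_d(1)$. There are identities
$\Res(P,Q)\,T_j^{2d-1}=U_jP+V_jQ$ for $j=0,1$, where $U_j,V_j$ are
forms of degree $d-1$ whose coefficients are universal integral forms
of degree $2d-1$ in those of $P$ and $Q$. With the product formula,
they give $dh(\alpha)\le h(g(\alpha))+(2d-1)h(g)+O_d(1)$. The bound
follows by telescoping.

We also need a classical form of Siegel's lemma (compare
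\cite[Section 2.9]{BG}). We include the proof, since it matters that
the bound does not depend on the field.

\begin{lemma}
\label{siegel}
Let $L$ be a number field of degree $m$, let $M\ge2m$, and let
$\alpha_1,\dots,\alpha_M\in L$ be not all zero. Put
$H=\exp h([\alpha_1:\dots:\alpha_M])$. Then $\sum b_i\alpha_i=0$ for
some integers $b_i$, not all zero, with $|b_i|\le4MH$.
\end{lemma}

\begin{proof}
For each place $v$ of $L$, let $|\cdot|_v$ extend one of the usual
absolute values of $\Q$, and put $N_v=[L_v:\Q_v]$ and
$A_v=\max_i|\alpha_i|_v$. Thus $\prod_vA_v^{N_v}=H^m$. Let
$B=\lceil3MH\rceil\le4MH$. For $b\in\{0,\dots,B\}^M$, the point
\[
\Bigl(A_v^{-1}\sum_ib_i\alpha_i\Bigr)_{v\mid\infty}
\in\prod_{v\mid\infty}L_v=\R^m
\]
lies in $[-MB,MB]^m$. Cut this cube into $B^{2m}<(B+1)^M$ cubes of
side $2M/B$. Two vectors land in the same small cube. Let $b$ now
denote their difference, and put $\beta=\sum b_i\alpha_i$. Then
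$|\beta|_v\le2\sqrt2\,MA_v/B<A_v/H$ at the archimedean places, and
$|\beta|_v\le A_v$ at the others. Hence $\prod_v|\beta|_v^{N_v}<1$,
and $\beta=0$ by the product formula.
\end{proof}

\section{Heights of the iterates along a small sequence}
\label{iterates}

In Sections~\ref{iterates}--\ref{determinant} we assume the hypotheses
of Theorem~\ref{general}. For $\la\in Y(\Kbar)$ and $u\in\bP^1(F)$ we
put
\[
h_i(\la)=\hhat_{\bff_{i,\la}}(\bfc_i(\la)),\qquad
\ell(u)=\limsup_{k\to\infty}h(u(\la_k)).
\]

\begin{prop}
\label{bounded}
We have $[K(\la_k):K]\to\infty$, and $\ell(u)<\infty$ for every
$u\in\bP^1(F)$. There is a constant $C_1$ such that, for $i=1,2$ and
all $n\ge0$,
\[
\deg\bff_i^n(\bfc_i)\le C_1d_i^n\qquad\text{and}\qquad
\ell(\bff_i^n(\bfc_i))\le C_1.
\]
\end{prop}

\begin{proof}
The coefficients of $\bff_i$ define a morphism
$\varphi_i:X\to\bP^{2d_i+1}$. For every $\bfc\in\bP^1(F)$ we have
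$\deg\bff_i(\bfc)\le d_i\deg\bfc+\deg\varphi_i^*\cO(1)$, which gives
the bound on the degrees.

By (F3), $h(\bff_{i,\la})=h(\varphi_i(\la))=O(h_X(\la))$ on
$Y(\Kbar)$. So by (F4) and (F5) there is a constant $C_0$ with
\begin{equation}
\label{compare}
h\bigl(\bff_i^n(\bfc_i)(\la)\bigr)\le d_i^n\,h_i(\la)+C_0h_X(\la)
\end{equation}
for $i=1,2$, all $n\ge0$ and all $\la\in Y(\Kbar)$. Choose one $n$
with $\deg\bff_1^n(\bfc_1)\ge C_0+2$. For this $n$ and $i=1$, the left
side of \eqref{compare} is at least $(C_0+1)h_X(\la)-O(1)$ by (F3).
Hence $h_X(\la)\le d_1^nh_1(\la)+O(1)$, and $h_X(\la_k)$ is bounded.
The first two assertions now follow from (F3). Finally, for any fixed
$i$ and $n$, put $\la=\la_k$ in \eqref{compare} and let $k\to\infty$.
This gives $\ell(\bff_i^n(\bfc_i))\le C_0\sup_kh_X(\la_k)$.
\end{proof}

\section{An upper bound for orders of vanishing}
\label{vanishing}

The next inequality involves no dynamics. Its proof uses only the
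first sentence of Proposition~\ref{bounded}. Put $\kappa=[K:\Q]$.

\begin{prop}
\label{bezout}
Let $z\in X(K)$, let $u\in F^*$ vanish at $z$, and let
$w\in\bP^1(F)$. Then
\[
\ord_z(u)\,h(w(z))\le6\kappa\bigl(\ell(u)\deg w+\ell(w)\deg u\bigr).
\]
\end{prop}

\begin{proof}
Put $T=\ord_zu$, $p=\deg u$ and $q=\deg w$, so that $1\le T\le p$. If
$w(z)=\infty$, the left side is $0$. If $w$ is constant, the left side
is $T\ell(w)\le p\,\ell(w)$. So we may assume that $w$ is regular at
$z$ and that $q\ge1$. Fix a uniformizer $t\in F$ at $z$.

Let $\la=\la_k$ with $k$ large; in particular $\la$ is not a pole of
$u$, $t$ or $w$. Put $N=[K(\la):K]$ and
\[
J=\Bigl\lfloor\frac{6\kappa p}{T}\Bigr\rfloor,\qquad
I=\Bigl\lfloor\frac{N}{3p}\Bigr\rfloor,\qquad
r=\Bigl\lfloor\frac{N}{3Jq}\Bigr\rfloor.
\]
Asymptotic notation refers to $k\to\infty$, and so to $N\to\infty$,
with $u$, $t$, $w$ and hence $J$ fixed. Consider the monomials
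\[
u^i\,t^s\,w^{rj}\qquad(0\le i\le I,\quad0\le s<T,\quad0\le j\le J).
\]
Their number $M=(I+1)T(J+1)$ is $O(N)$, and is at least
$2\kappa N=2[K(\la):\Q]$. By (F1), their values at $\la$ form a
projective point of height at most
$Ih(u(\la))+Th(t(\la))+rJh(w(\la))$. By Lemma~\ref{siegel} there are
polynomials $g_{is}$ of degree at most $J$, not all zero, with integer
coefficients of absolute value at most $B$, where
\begin{equation}
\label{size}
\log B\le\frac N3\Bigl(\frac{\ell(u)}p+\frac{\ell(w)}q\Bigr)+o(N),
\end{equation}
such that the function
\[
G=\sum_{i,s}u^i\,t^s\,g_{is}(w^r)\in F
\]
vanishes at $\la$. Being defined over $K$, it vanishes at all $N$
conjugates of $\la$. But the number of its poles, counted with
multiplicity, is at most
\[
Ip+T\deg t+rJq\le\tfrac23N+T\deg t<N.
\]
Therefore $G=0$.

The orders $\ord_z(u^it^s)=Ti+s$ are pairwise distinct. Among the
pairs $(i,s)$ with $g_{is}\ne0$, take the one for which $Ti+s$ is
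least. Dividing the identity $G=0$ by $u^it^s$ and evaluating at $z$,
we get $g_{is}(w(z)^r)=0$. Hence $r\,h(w(z))\le\log(2B)$ by (F2).
Divide by $N$, use \eqref{size}, and let $k\to\infty$. The result is
\[
\frac{h(w(z))}{3Jq}\le
\frac13\Bigl(\frac{\ell(u)}p+\frac{\ell(w)}q\Bigr).
\]
Since $TJ\le6\kappa p$, the proposition follows.
\end{proof}

\begin{cor}
\label{upper}
If $z\in Y(K)$ and $u\in F^*$ vanishes at $z$, then
\[
\ord_z(u)\,h_2(z)\le6\kappa C_1\,\ell(u).
\]
\end{cor}

\begin{proof}
Take $w=\bff_2^n(\bfc_2)$ in Proposition~\ref{bezout}. By (F5) and
Proposition~\ref{bounded},
\[
\ord_z(u)\,h\bigl(\bff_{2,z}^n(\bfc_2(z))\bigr)
\le6\kappa C_1\bigl(d_2^n\,\ell(u)+\deg u\bigr).
\]
Divide by $d_2^n$ and let $n\to\infty$.
\end{proof}

\section{A Vandermonde determinant along the orbit}
\label{determinant}

We now use the first orbit to construct functions whose order of
vanishing is large compared with $\ell$.

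\begin{prop}
\label{lower}
Let $z\in Y(K)$ satisfy $h_1(z)=0$. There is a constant $C_2$ such
that, for arbitrarily large $n$, some $u\in F^*$ satisfies
\[
\ord_z(u)\ge\binom n2\qquad\text{and}\qquad\ell(u)\le C_2\,n^{3/2}.
\]
\end{prop}

\begin{proof}
By (F4), the orbit of $\bfc_1(z)$ under $\bff_{1,z}$ is finite. We may
assume that it avoids $\infty$. Indeed, take $\alpha\in K$ outside
this orbit, put $\mu(x)=1/(x-\alpha)$, and replace $(\bff_1,\bfc_1)$
by $(\mu\circ\bff_1\circ\mu^{-1},\mu(\bfc_1))$. This preserves $h_1$
and the hypotheses of Theorem~\ref{general}, so
Proposition~\ref{bounded} still holds, possibly with a larger $C_1$.

The functions $\bff_1^m(\bfc_1)$, $m\ge0$, now lie in the local ring
$\cO\subset F$ of $z$, and take only finitely many values at $z$. They
are pairwise distinct, because their degrees are unbounded. Let
$g=\bff_1^e$ with $e\ge1$ arbitrary, and put $D=d_1^e$ and $n=D^2$.
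Choose distinct members $x_1,\dots,x_n$ of the orbit of $\bfc_1$ with
$x_1(z)=\dots=x_n(z)$. The functions $y_i=g(x_i)$ belong to the same
orbit. Define $u$ as the $n\times n$ determinant
\[
u=\det\bigl(x_i^a\,y_i^b\bigr),
\]
with rows indexed by $1\le i\le n$ and columns by the pairs $(a,b)$
with $0\le a,b<D$.

As a polynomial in $x_1,y_1,\dots,x_n,y_n$, this determinant has
length $n!$ and degree less than $D$ in each variable. By (F1) and
Proposition~\ref{bounded},
\[
\ell(u)\le\log n!+2nDC_1\le(1+2C_1)\,n^{3/2}.
\]

It remains to show that $u\ne0$ and $\ord_zu\ge\binom n2$. Since $g$
has good reduction at $z$, we can write $g=P/Q$, where
$P,Q\in\cO[x]$ have degree at most $D$ and $P_z,Q_z$ have no common
root. Thus $P(x_i)=y_iQ(x_i)$ and $Q(x_i)$ do not both vanish at $z$,
so $Q(x_i)$ is a unit of $\cO$. The $n$ polynomials
\[
x^ag^bQ^{D-1}=x^aP^bQ^{D-1-b}\in\cO[x]\qquad(0\le a,b<D)
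\]
have degree at most $(D-1)+D(D-1)=n-1$. Let $\delta\in\cO$ be their
determinant with respect to the basis $1,x,\dots,x^{n-1}$.
Vandermonde's formula gives
\begin{equation}
\label{vandermonde}
u\cdot\prod_{i=1}^nQ(x_i)^{D-1}=\delta\cdot\prod_{i<j}(x_j-x_i).
\end{equation}
Since $[F(x):F(g)]=D$, the elements $1,x,\dots,x^{D-1}$ are linearly
independent over $F(g)$. Also $1,g,\dots,g^{D-1}$ are linearly
independent over $F$. So the products $x^ag^b$ are linearly
independent over $F$, which means that $\delta\ne0$. Each of the
$\binom n2$ factors $x_j-x_i$ in \eqref{vandermonde} is nonzero and
vanishes at $z$. Hence $u\ne0$ and $\ord_zu\ge\binom n2$.
\end{proof}

\section{Simultaneously preperiodic points}
\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $z\in Y(\Kbar)$ satisfy $h_1(z)=0$. Neither the hypotheses nor the
conclusion are affected by a finite extension of $K$, so we may assume
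that $z\in Y(K)$. Applying Corollary~\ref{upper} to the functions of
Proposition~\ref{lower}, we obtain
\[
\binom n2\,h_2(z)\le6\kappa C_1C_2\,n^{3/2}
\]
for arbitrarily large $n$. Hence $h_2(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (1), the polynomials $P_i$ and $Q_i$ keep their degrees and remain
coprime at every $\la\in Y(\Kbar)$. So $\bff_i$ has good reduction on
$Y$, and by (2) its degree is at least $2$. Since
$|\ord_\eta u|\le\deg u$ for $u\in F^*$, condition (3) shows that
$\deg\bff_i^n(\bfc_i)$ is unbounded for $i=1,2$. Apply
Theorem~\ref{general} twice, the second time with the indices
exchanged.
\end{proof}

We finish with the two statements from the introduction.

\begin{proof}[Proof of Theorem~\ref{special}]
Cancel any common factor of $P_i$ and $Q_i$, and let $K$ be a number
field over which all the data are defined. The map
$\bff_i=(P_i+\Phi_iQ_i)/Q_i$ satisfies conditions (1) and (2) of
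Theorem~\ref{main}. Let $m_i\ge1$ be the order of the pole of $\Phi_i$
at $\eta$, and let $s_i=\deg P_i-\deg Q_i\ge2$. Since $Q_i(a_i)\ne0$,
induction shows that $\bff_i^n(a_i)$ has a pole of order
$m_is_i^{n-1}$ at $\eta$ for $n\ge1$. So (3) holds with $\bfc_i=a_i$,
and the morphisms $\bff_i^n(a_i):X\to\bP^1$ are pairwise distinct. At
a point of $S_i$ two of these morphisms agree. As they are defined
over $K$, it follows that $S_i\subset Y(\Kbar)$. By (F4), $S_i$ is
therefore the zero set of $\hhat_{\bff_{i,\la}}(a_i)$, and
Theorem~\ref{main} gives $S_1=S_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{legendre}]
The map $\bff_\la$ is induced by doubling on the elliptic curve
$y^2=x(x-1)(x-\la)$, and has degree $4$ for $\la\ne0,1$. If
$\la\in\Z$ and $x\in\Q$ has $2$-adic absolute value $|x|_2>1$, then
$|\bff_\la(x)|_2=4|x|_2$, so $x$ is not preperiodic.

At $\la=3$ the point $2$ maps to $-1/8$. Hence a point with abscissa
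$2$ on the generic Legendre curve is not torsion. That curve is not
isotrivial, so the point has positive N\'eron--Tate height over the
function field \cite[Theorem III.4.3]{ATAEC}. In other words,
$4^{-n}\deg\bff^n(2)$ has a positive limit.

If the corollary were false, Theorem~\ref{general} would therefore
apply, with both maps equal to $\bff$ and with $\bfc_1=2$, $\bfc_2=3$.
But at $\la=2$ the point $2$ maps to the fixed point $\infty$, while
$3$ maps to $49/24$ and so is not preperiodic. This is a
contradiction.
\end{proof}

\end{document}
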